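\documentclass[11pt,fleqn]{article}

\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[authoryear,round]{natbib}

\newcommand{\W}{\mathbb{W}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Wopt}{W^{\mathrm{opt}}}
\newcommand{\Wbar}{\overline{W}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}

\title{\textbf{Successive Incentives without Convexity}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Agents invest one after another to keep a value-creating process alive, and a reward rule divides the proceeds. Gudmundsson, Hougaard, Moreno-Ternero and \O sterdal proved that equal split maximizes equilibrium welfare if the cost of incentives is convex. We drop that assumption. We determine all investment profiles that can arise in equilibrium, give a necessary and sufficient condition for equal split to be optimal, and find its exact worst-case loss. Two investment levels always suffice to come within $1/(2e)$ of the optimum, and they attain it when their success probabilities add up to at least one. This threshold is sharp. For analytic success rates, optimal profiles use finitely many levels, and every assignment of agents to finitely many ranked levels occurs as a unique optimum. Without analyticity, the optimum may require all agents to invest different amounts.
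\end{abstract}

\textit{JEL} Classification: C70, D86, L24

\section{Introduction}

A team that must pay its members out of its own output can rarely give all of them efficient incentives \citep{holmstrom1982}. It must then decide whether to spread the available incentives evenly or to concentrate them. When the members act in sequence, there is a further difficulty: a large reward can be paid only after enough value has accumulated.

\citet{ghmo2023,ghmo2025}, henceforth GHMO, study this question in a model where an investment $c$ extends the process with probability $p(c)$, and each extension is worth one. Their central result (Theorem~2) says that the unique welfare-maximizing equilibrium profile is constant and is supported by the \textit{equal split} rule, under which every agent keeps the value she creates.\footnote{Statements and numbering refer to the 2023 version, the one whose full text we have used.} Besides concavity of $p$, the result requires convexity of $g=p/p'$, the expected payment needed to induce an investment. This is a restriction on the third derivative of $p$, and GHMO show that their argument breaks down without it.

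This paper treats the same problem with no curvature assumption on $g$. We start from feasibility. Theorem~\ref{TH:support} gives explicit inequalities that are necessary and sufficient for an arbitrary profile to be supported by some rule.

Theorem~\ref{TH:ES} then identifies the scope of equal split. Provided $g$ is differentiable at the equal split investment, the rule is optimal if and only if one inequality in one variable holds. Convexity of $g$ is strictly stronger than this inequality. When the inequality fails, the loss can be large: if success probabilities are bounded by $1-\varepsilon$, the fraction of optimal welfare that equal split guarantees is exactly $4\varepsilon/(1+\varepsilon)^2$.

Theorem~\ref{TH:two} shows what to do instead. A common tangent construction gives two investments $a$ and $b$, and a threshold procedure assigns one of them to each agent. The resulting profile can always be supported, and its welfare is within $1/(2e)\approx0.18$ of the optimum. It is exactly optimal if $p(a)+p(b)\ge1$, and no weaker condition on these two probabilities guarantees that the tangent bound is attained.

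Theorem~\ref{TH:shape} settles how much of the constancy of the optimum survives. If $p$ is analytic, every optimal profile takes finitely many values. Nothing more can be said about its pattern, as every assignment of the agents to finitely many ranked levels is the unique optimum for some analytic $p$. For general $p$, even finiteness fails. By contrast, the solution that GHMO give to the initiator's problem remains optimal for every success rate.

Section~\ref{SEC:model} presents the model. Section~\ref{SEC:structural} contains the structural results and Section~\ref{SEC:optimality} the results on optimality. Section~\ref{SEC:conclusion} concludes. The constructions of special success rates are in the appendix.

\paragraph{Related literature}

The closest work is GHMO, which builds on \citet{hougaard2022}. We take from GHMO the model, the first-order conditions, and the aggregate budget inequality (their Lemma~2). They characterize support for profiles in which all agents but the initiator invest the same (their Lemma~6), and Theorem~\ref{TH:support} extends the basic case of that result to all profiles. Their Example~4 shows that flattening a profile may destroy support when $g$ is not convex, and it implicitly contains a case in which equal split is beaten. The rules we construct are versions, with agent-specific shares, of the geometric rules of \citet{hougaard2017}.

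Two of our tools are familiar from elsewhere. Bounding a constrained dynamic program by a Lagrangian, and meeting one constraint by mixing two actions, is standard for constrained Markov decision processes \citep{altman1999}. Replacing a mixture by a deterministic sequence is the device of \citet{sorin1986} and \citet{fudenberg1991} in repeated games, and our threshold procedure is a greedy expansion in the spirit of \citet{renyi1957}. Here the discount factor depends on the action, and the sequence must also be financed outcome by outcome. Finally, \citet{winter2004,winter2006} shows that optimal rewards may treat identical agents differently. In our setting the reason for this is the shape of the incentive cost.

\section{Preliminaries}\label{SEC:model}

The agents are $0,1,2,\dots$, and agent $0$ is the \textbf{initiator}. A \textbf{profile} $x=(x_0,x_1,\dots)$ lists their investments $x_i\ge0$. Once reached, agent $i$ succeeds with probability $p(x_i)$, in which case agent $i+1$ is reached. If agent $k$ is the first to fail, the process ends with total value $k+1$.

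A \textbf{success rate} is a continuous, strictly increasing and strictly concave function $p\colon[0,\infty)\to[0,1-\varepsilon]$, where $0<\varepsilon<1$, that is differentiable on $(0,\infty)$ and has $p(0)=0$ and $p'(0+)=\infty$. We call it \textbf{analytic} if it is real-analytic on $(0,\infty)$. Let
\[
 r(c)=1/p'(c),\qquad r(0)=0,\qquad g(c)=p(c)r(c).
\]
The function $r$ is continuous, strictly increasing and unbounded. An agent invests $c$ when success raises her reward by $r(c)$. Her rent $g(c)-c=\max_y\,[r(c)p(y)-y]$ is zero at $c=0$ and strictly increasing.\footnote{Strict concavity of $p$ is implicit in GHMO. If $g$ is convex, the rent is convex, zero at zero and positive elsewhere. So it is not constant on any interval, as it would be where $p$ is affine.}

A \textbf{rule} $f$ gives $f(i,k)\ge0$ to agent $i\le k$ when agent $k$ is the first to fail, with $\sum_{i\le k}f(i,k)=k+1$. Given $x$, write $p_i=p(x_i)$, $r_i=r(x_i)$ and $P_i=\prod_{j<i}p_j$. If agent $i$ succeeds, she expects
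\[
 R_i=\sum_{k>i}\Big(\prod_{i<j<k}p_j\Big)(1-p_k)f(i,k).
\]

\begin{definition}
The rule $f$ \textbf{supports} $x$ if each $x_i$ maximizes $(1-p(c))f(i,i)+p(c)R_i-c$ over $c\ge0$. Equivalently,
\begin{equation}\label{EQ:foc}
 R_i-f(i,i)\le r_i,\quad\text{with equality if }x_i>0.
\end{equation}
An \textbf{equilibrium profile} is one that some rule supports. \hfill$\circ$
\end{definition}

The equal split rule pays each agent a premium of one for her success. It supports $x^*=(c^*,c^*,\dots)$, where $r(c^*)=1$.

The \textbf{welfare} and the \textbf{deficit} of a profile are
\[
 \W(x)=\sum_{i\ge0}P_i(1-x_i),\qquad \D(x)=\sum_{i\ge0}P_i\big(g(x_i)-p_i\big).
\]
The deficit is the expected cost of incentives less the expected value that the investments create. We abbreviate $W_m=\W(x_{\ge m})$ and $D_m=\D(x_{\ge m})$, where $x_{\ge m}=(x_m,x_{m+1},\dots)$. A profile is \textbf{optimal} if it maximizes $\W$ among equilibrium profiles, and $\Wopt$ denotes the maximum.

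The constant profile $(c,c,\dots)$ has welfare and deficit
\[
 w(c)=\frac{1-c}{1-p(c)},\qquad d(c)=\frac{p(c)(r(c)-1)}{1-p(c)}.
\]
The function $d$ is at least $-1/\varepsilon$, is negative on $(0,c^*)$, and is positive and increasing above $c^*$. Let $w^*=w(c^*)>1$. The stopping probabilities $\pi_i=P_i(1-p_i)$ add up to one, and
\begin{equation}\label{EQ:average}
 \W(x)=\sum_i\pi_iw(x_i),\qquad \D(x)=\sum_i\pi_id(x_i).
\end{equation}
For a profile $y$ with finite deficit, we also have
\begin{align}
 &\W(c,y)=1-c+p(c)\W(y),\qquad \D(c,y)=p(c)\big(r(c)-1+\D(y)\big),\label{EQ:recursion}\\
 &\W(y)+\D(y)-1\ge0,\quad\text{strictly if }y_0>0.\label{EQ:rent}
\end{align}
Inequality \eqref{EQ:rent} holds because its left-hand side is the expected sum of the rents.

\begin{lemma}\label{LE:basic}
(a) There is $c^{FB}>c^*$ such that $w$ strictly increases up to $c^{FB}$ and strictly decreases afterwards, and $r(c^{FB})=w(c^{FB})$.

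(b) If $c>0$, $\D(y)<\infty$ and $r(c)>\W(y)$, then a small decrease in $c$ raises $\W(c,y)$ and lowers $\D(c,y)$.
\end{lemma}

\begin{proof}
(a) The derivative $w'$ has the sign of $(1-p)(w-r)=1-r+\max_y[rp(y)-y]$. This expression is positive at $r=1$, and its slope in $r$ is at most $-\varepsilon$.

(b) The derivative of $\W(c,y)$ in $c$ is $\W(y)/r(c)-1<0$. By \eqref{EQ:rent}, both factors of $\D(c,y)$ in \eqref{EQ:recursion} are positive, and both increase in $c$.
\end{proof}

\section{Structural results}\label{SEC:structural}

We first describe the set of equilibrium profiles without reference to rules. We then derive the properties of optimal profiles that Section~\ref{SEC:optimality} relies on.

\subsection{Equilibrium profiles}

\begin{theorem}\label{TH:support}
A profile $x$ is an equilibrium profile if and only if
\begin{align}
 &D_0\le0,\tag{E0}\label{E0}\\
 &(1-p_1)D_1\le p_1(1+r_0),\tag{E1}\label{E1}\\
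 &D_m\le(m+1)p_m\quad\text{for all }m\ge1.\tag{E2}\label{E2}
\end{align}
\end{theorem}

Condition \eqref{E0} is the aggregate budget inequality of GHMO. Condition \eqref{E2} says that the deficit of later agents must be covered by value already created. Condition \eqref{E1} arises because no value can be discarded: if agent $1$ fails, each unit goes either to her, which weakens her incentive, or to the initiator, which strengthens the initiator's.

\begin{proof}
\textsc{Part I:} \textit{Necessity.} Let $f$ support $x$. By \eqref{EQ:foc}, an agent $i$ who is reached expects the reward $f(i,i)+g(x_i)\ge g(x_i)$. Once agent $m$ has succeeded, the value in hand is $m+2$, and the later agents expect to receive at least $D_{m+1}$ more than they create. Hence $R_m+D_{m+1}\le m+2$. In particular, all deficits are finite. As $g(x_m)=p_m(R_m-f(m,m))$,
\begin{equation}\label{EQ:hall}
 D_m=p_m\big(R_m-f(m,m)-1+D_{m+1}\big)\le p_m\big(m+1-f(m,m)\big).
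\end{equation}
This gives \eqref{E2}, and also \eqref{E0} because $f(0,0)=1$. Moreover, $1+r_0\ge R_0\ge(1-p_1)(2-f(1,1))$. Together with \eqref{EQ:hall} for $m=1$, this gives \eqref{E1}.

\medskip
\textsc{Part II:} \textit{Sufficiency.} For $m\ge1$, we define failure payments $\gamma_m\in[0,m+1]$ and numbers $t_m\ge D_m$ such that
\begin{align}
 &t_m=\gamma_m+p_m(r_m-1+t_{m+1}),\label{EQ:t}\\
 &\text{if }t_m>D_m,\text{ then }t_m\le1,\text{ and }t_m\le0\text{ when }m\ge2.\label{EQ:tsign}
\end{align}
Start with $t_1=\max\{1-r_0,D_1\}$. Given $t_m$, let $\gamma_m=\min\{t_m-D_m,m+1\}$. If $\gamma_m=t_m-D_m$, let $t_{m+1}=D_{m+1}$, so that \eqref{EQ:t} follows from \eqref{EQ:recursion}. Otherwise $D_m<t_m-m-1\le-1$, so $p_m>0$, and we define $t_{m+1}$ by \eqref{EQ:t}. Then $t_{m+1}>D_{m+1}$ by \eqref{EQ:recursion}, and $t_{m+1}=1-r_m+(t_m-m-1)/p_m\le0$. This completes the recursion.

Let $A_m=m+1-t_m$. We claim that $\gamma_m+r_m\le A_{m+1}$ whenever $m\ge1$ and $x_m>0$. By \eqref{EQ:t}, this means that
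\[
 \gamma_m+\frac{t_m-\gamma_m}{p_m}\le m+1.
\]
The inequality is clear if $t_m\le\gamma_m$, and it is \eqref{E2} if $t_m=D_m$. In the remaining case, \eqref{EQ:tsign} forces $m=1$, $t_1=1-r_0$ and $\gamma_1=t_1-D_1$, and the inequality is \eqref{E1}.

Let $\sigma_0=1$. For $m\ge1$, let $\sigma_m=(\gamma_m+r_m)/A_{m+1}\in(0,1]$ if $x_m>0$, and $\sigma_m=0$ otherwise. Define $f(0,0)=1$ and, for $0\le i<k$,
\[
 f(k,k)=\gamma_k,\qquad f(i,k)=\sigma_i\Big(\prod_{i<j<k}(1-\sigma_j)\Big)(k+1-\gamma_k).
\]
Thus the agent who fails is paid first, and each predecessor keeps her share of the remainder and passes the rest up. As $\sigma_0=1$, this is a rule. Let $\tilde A_m$ be the expected total reward of agents $0,\dots,m-1$ once agent $m$ is reached. Then $R_m=\sigma_m\tilde A_{m+1}$ and, for $m\geq 1$,
\[
 \tilde A_m=(1-p_m)(m+1-\gamma_m)+p_m(1-\sigma_m)\tilde A_{m+1}.
\]
By \eqref{EQ:t}, $A_m$ solves the same recursion. Both sequences are $O(m)$ and $p_m\le1-\varepsilon$, so they coincide. Hence \eqref{EQ:foc} holds for all agents $m\ge1$. Finally, $R_0=2-t_1\le1+r_0$. If $x_0>0$, then \eqref{E0} gives $D_1\le1-r_0$, and equality holds.
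\end{proof}

\begin{remark}[Replacing a tail]\label{REM:tail}
Let $x$ be an equilibrium profile, $m\ge2$, and $\D(y)\le D_m$. Replacing $x_{\ge m}$ by $y$ weakly lowers $D_0,\dots,D_{m-1}$. The new profile is therefore an equilibrium profile as soon as it satisfies \eqref{E2} from index $m$ on. This is automatic if all $y_i\le\bar c$ and $m\ge r(\bar c)/\varepsilon$, because then $r(y_i)-1+\D(y_{>i})\le r(\bar c)/\varepsilon$. \hfill$\circ$
\end{remark}

\subsection{Optimal profiles}

\begin{proposition}\label{PR:exist}
An optimal profile exists. Every optimal profile $x$ has positive investments, has $\D(x)=0$, and satisfies $r_m\le W_{m+1}$ and $x_m\le c^{FB}$ for all $m\ge2$.
\end{proposition}

\begin{proof}
By Theorem~\ref{TH:support} and \eqref{EQ:recursion}, every equilibrium profile satisfies
\begin{equation}\label{EQ:bound}
 x_m\le g(x_m)\le r_m\le m+2+1/\varepsilon.
\end{equation}
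These bounds define a compact product of intervals on which the series for $\W$ and for each $D_m$ converge uniformly. So $\W$ is continuous there, the equilibrium profiles form a closed subset containing $x^*$, and a maximum exists.

Let $x$ be optimal. If $x_n$ were its first zero, replacing $x_{\ge n}$ by $x^*$ would preserve \eqref{E0}--\eqref{E2} and raise $W_n$ from $1$ to $w^*$. If $D_0<0$, then $r_0<1-D_1\le W_1$ by \eqref{EQ:rent}, so a small increase in $x_0$ would preserve \eqref{E0}--\eqref{E2} and raise welfare. Finally, let $m\ge2$. Condition \eqref{E2} at $m$ reads $r_m-1+D_{m+1}\le m+1$, so it survives a decrease in $x_m$. Lemma~\ref{LE:basic}(b) and Remark~\ref{REM:tail} now give $r_m\le W_{m+1}$, and $W_{m+1}\le w(c^{FB})=r(c^{FB})$ by \eqref{EQ:average}.
\end{proof}

The next lemma says that one agent's investment sets the rate at which deficit can be traded for welfare among her successors.

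\begin{lemma}\label{LE:price}
Let $x$ be optimal, $\bar c>c^{FB}$ and $m\ge\max\{2,r(\bar c)/\varepsilon\}$. Suppose that $g$ is differentiable at $x_m$, and let
\[
 \lambda=p'(x_m)W_{m+1}-1,\qquad \mu=g'(x_m)+p'(x_m)(D_{m+1}-1).
\]
Then $\lambda,\mu\ge0$ and $\lambda+\mu>0$. Moreover, if the profiles $y^j$ are bounded by $\bar c$, $0<\tau_j\to0$, and
\[
 \tau_j^{-1}\big(\W(y^j)-W_{m+1},\ \D(y^j)-D_{m+1}\big)\to(\alpha,\beta),
\]
then $\mu\alpha\le\lambda\beta$.
\end{lemma}

\begin{proof}
The numbers $\lambda$ and $\mu$ are the derivatives of $W_m$ and $D_m$ in $x_m$. Proposition~\ref{PR:exist} gives $\lambda\ge0$. As the rent is increasing, $g'(x_m)\ge1$, so $\lambda+\mu>0$ by \eqref{EQ:rent}. If $\mu<0$, then $\lambda>0$, and a small increase in $x_m$ contradicts optimality by Remark~\ref{REM:tail}.

Let $t=-p_m(\alpha+\beta)/(\lambda+\mu)$ and $\kappa=p_m(\mu\alpha-\lambda\beta)/(\lambda+\mu)$. By \eqref{EQ:recursion}, the tail $(x_m+t\tau_j,y^j)$ has welfare $W_m+\kappa\tau_j+o(\tau_j)$ and deficit $D_m-\kappa\tau_j+o(\tau_j)$. By Remark~\ref{REM:tail}, optimality requires $\kappa\le0$.
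\end{proof}

\section{Optimality}\label{SEC:optimality}

\subsection{When equal split is socially optimal}

For $\nu\ge0$, consider the condition
\begin{equation}\label{EQ:ES}
 g(c)-p(c)\ \ge\ \nu\,\big[w^*\big(p(c)-p(c^*)\big)-(c-c^*)\big]\quad\text{for all }c\ge0.
\end{equation}
When one agent in $x^*$ is moved to $c$, the left-hand side is the deficit that she causes and the bracket is the welfare that she adds.

\begin{theorem}\label{TH:ES}
(i) If \eqref{EQ:ES} holds for some $\nu\ge0$, then $x^*$ is optimal. It is the only optimal profile if the inequality is strict for $c\ne c^*$.

(ii) Suppose that $g$ is differentiable at $c^*$. Then $x^*$ is optimal if and only if \eqref{EQ:ES} holds with $\nu=(g'(c^*)-1)/(w^*-1)$.
\end{theorem}

\begin{proof}
Divided by $1-p(c)$, condition \eqref{EQ:ES} reads $d(c)\ge\nu(w(c)-w^*)$.

(i) As $d$ takes negative values, $\nu>0$. By \eqref{EQ:average} and \eqref{E0}, every equilibrium profile satisfies $\nu(\W(x)-w^*)\le\D(x)\le0$. Under the strict condition, the first inequality is strict for $x\ne x^*$, because the first agent with $x_i\neq c^*$ has $\pi_i>0$.

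(ii) Sufficiency follows from (i), as $g'(c^*)\ge1$. Conversely, let $x^*$ be optimal and fix $c$. Apply Lemma~\ref{LE:price} with $\bar c>\max\{c,c^{FB}\}$, where now $\lambda=w^*-1$ and $\mu=g'(c^*)-1$. Let $y^j$ consist of $j$ investments $c^*$ followed by $c$ forever, and let $\tau_j=p(c^*)^j$. Then $(\alpha,\beta)=(w(c)-w^*,d(c))$, and $\mu\alpha\le\lambda\beta$ is the required inequality.
\end{proof}

\begin{remark}[The convex case]
Let $g$ be convex, let $k\ge1$ be a subgradient at $c^*$, and put $\nu=(k-1)/(w^*-1)$. For $c\ne c^*$ we have $p(c)-p(c^*)<c-c^*$. So the left-hand side of \eqref{EQ:ES} exceeds $(k-1)(c-c^*)$, while the right-hand side does not. This recovers Theorem~2 of GHMO. \hfill$\circ$
\end{remark}

\begin{example}[Convexity is not necessary]
Let $p^{-1}$ have derivative $\rho(q)=2q-q^2+q/(4-8q)$ on $[0,1/2)$. With $q=p(c)$, we have $g'(c)=1+q\rho'(q)/\rho(q)=2-2q/9+O(q^2)$, so $g$ is not convex. However, as functions of $q$, the left-hand side of \eqref{EQ:ES} is strictly convex and the right-hand side is concave. They are tangent at $p(c^*)$ for the $\nu$ in (ii). Hence $x^*$ is the only optimal profile. \hfill$\circ$
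\end{example}

\begin{proposition}[The worst case for equal split]\label{PR:loss}
For every success rate bounded by $1-\varepsilon$,
\[
 w^*\ge\frac{4\varepsilon}{(1+\varepsilon)^2}\,\Wopt.
\]
For each $\varepsilon\in(0,1)$, the constant is best possible.
\end{proposition}

\begin{proof}
Let $u=p(c^*)-c^*=\max_c[p(c)-c]$. Then $w(c)=1+(p(c)-c)/(1-p(c))\le1+u/\varepsilon$ for all $c$, and $w^*\ge1/(1-u)$. By \eqref{EQ:average}, $\Wopt/w^*\le(1-u)(1+u/\varepsilon)\le(1+\varepsilon)^2/(4\varepsilon)$.

For sharpness, put $u=(1-\varepsilon)/2$. For small $\eta>0$, let the derivative of $p^{-1}$ increase continuously from zero, take the values $\eta$, $1$ and $1+\eta$ at $u-\eta$, $u$ and $1-\varepsilon-\eta$, and have infinite integral over $[0,1-\varepsilon)$. Call the corresponding investments $a$, $c^*$ and $b$. As $\eta\to0$,
\[
 w^*\to\frac1{1-u},\qquad w(b)\to1+\frac u\varepsilon,\qquad d(b)\to0,\qquad d(a)\to-\frac u{1-u}.
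\]
Fix $n$, and let the first $n$ agents invest $b$ and all others $a$. For small $\eta$, all $D_m$ are negative, so this is an equilibrium profile. Its welfare is at least $(1-p(b)^n)w(b)$. Let $\eta\to0$ and then $n\to\infty$.
\end{proof}

\subsection{Socially optimal equilibrium in general}

Define
\[
 \Lambda(\lambda)=\max_{c\ge0}\,[w(c)-\lambda d(c)],\qquad \Wbar=\min_{\lambda\ge0}\Lambda(\lambda).
\]
By \eqref{EQ:average} and \eqref{E0}, $\Wopt\le\Wbar$. Call $(a,b)$ a \textbf{tangent pair} if $a\le c^*\le b$ and both maximize $w-\lambda d$ for some $\lambda$ that minimizes $\Lambda$.

\begin{lemma}\label{LE:pair}
A tangent pair exists. Every tangent pair satisfies $a>0$, $r(b)\le w(a)$, and $d(c)>d(a)$ for all $c>a$.
\end{lemma}

\begin{proof}
For $\lambda\ge0$, the function $w-\lambda d$ decreases beyond $c^{FB}$ and is larger at $c^*$ than at $0$. So its maximizers form a nonempty compact subset of $(0,c^{FB}]$. The function $\Lambda$ is continuous, and it tends to infinity because $d$ takes negative values. Let $\lambda$ minimize it. If $d$ were positive at all maximizers, then by compactness a small increase in $\lambda$ would lower $\Lambda$. In particular $\lambda>0$, as $d(c^{FB})>0$. Likewise, $d$ is not negative at all maximizers. So a tangent pair exists.

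For $a<c\le c^{FB}$, we have $\lambda(d(c)-d(a))\ge w(c)-w(a)>0$, and for larger $c$ we have $d(c)>0\ge d(a)$. Finally, by \eqref{EQ:average}, the profile $(b,a,a,\dots)$ maximizes $\W-\lambda\D$ among bounded profiles. Lemma~\ref{LE:basic}(b) therefore gives $r(b)\le w(a)$.
\end{proof}

If $a$ or $b$ equals $c^*$, then $\Wbar=w^*$ and equal split is optimal. Otherwise,
\[
 \Wbar=(1-\theta_0)w(a)+\theta_0w(b),\qquad\text{where }\theta_0=\frac{-d(a)}{d(b)-d(a)}\in(0,1).
\]
In view of \eqref{EQ:average}, we would like the process to stop at an agent who invests $b$ with probability $\theta_0$. The \textbf{threshold profile} assigns $b$ whenever the remaining probability allows it:
\[
 (x_m,\theta_{m+1})=
 \begin{cases}
  \big(b,\ (\theta_m-1+p(b))/p(b)\big)&\text{if }\theta_m\ge1-p(b),\\
  \big(a,\ \min\{1,\theta_m/p(a)\}\big)&\text{otherwise.}
 \end{cases}
\]

\begin{theorem}\label{TH:two}
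For every success rate, $\Wbar-1/(2e)\le\Wopt\le\Wbar$. Moreover:
\begin{itemize}
\item[(i)] For each tangent pair with $a<c^*<b$, the threshold profile is an equilibrium profile with welfare at least $\Wbar-1/(2e)$.
\item[(ii)] If in addition $p(a)+p(b)\ge1$, the threshold profile is optimal and $\Wopt=\Wbar$.
\item[(iii)] Whenever $0<q_1<q_2$ and $q_1+q_2<1$, there is an analytic success rate with $\Wopt<\Wbar$ whose only tangent pair has $p(a)=q_1$ and $p(b)=q_2$.
\end{itemize}
\end{theorem}

\begin{proof}
The first statement follows from (i) and the discussion above, and (iii) is proved in the appendix. Let $x$ be the threshold profile and write $p_a=p(a)$, $p_b=p(b)$. Let $\vartheta_m$ be the probability that $x_{\ge m}$ stops at an agent who invests $b$. Then $\vartheta_m=1-p_b+p_b\vartheta_{m+1}$ if $x_m=b$, and $\vartheta_m=p_a\vartheta_{m+1}$ if $x_m=a$. The numbers $\theta_m\in[0,1]$ obey the same recursion, except at an index $n$ with $p_a<\theta_n<1-p_b$. If there is no such index, then $\vartheta_m=\theta_m$ for all $m$, so $\D(x)=0$ and $\W(x)=\Wbar$. If there is one, all later agents invest $b$, and
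\begin{equation}\label{EQ:gap}
 0<\theta_0-\vartheta_0=P_n(\theta_n-p_a)<1-p_a-p_b.
\end{equation}
In either case \eqref{E0} holds.

\medskip
\textsc{Part I:} $p_a+p_b\ge1$. There is no exceptional index, so only support remains to be shown. Let $M=p_b/(1-p_a)\ge1$. If $x_m=a$, then $\vartheta_m<1-p_b$, that is, $D_m<\D(b,a,a,\dots)$. By Lemma~\ref{LE:pair},
\[
 D_m<p_b\big(r(b)-1+d(a)\big)\le p_b\big(w(a)-1+d(a)\big)=M\big(g(a)-a\big)\le Mp_ar(a).
\]
Hence $D_m/p_a\le Mr(a)$, and also
\begin{equation}\label{EQ:astep}
 D_m/p_a=D_m+(1-p_a)D_m/p_a\le D_m+r(a).
\end{equation}
As $D_{m+1}=D_m/p_a+1-r(a)$ and $r(a)<1$, we get $D_{m+1}\le\min\{M,D_m+1\}$. If instead $x_m=b$, then $D_m$ is an average of $d(b)$ and $D_{m+1}\le d(b)$, so $D_{m+1}\le D_m$. Starting from $D_0=0$, induction gives $D_m\le\min\{M,m\}$ for all $m$.

When $x_m=a$, condition \eqref{E2} now follows from \eqref{EQ:astep}. When $x_m=b$, it follows from
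\[
 D_m/p_b=D_m+(1-p_b)D_m/p_b\le m+(1-p_b)/(1-p_a)\le m+1.
\]
Finally, $D_0=0$ means $D_1=1-r_0$, so \eqref{E1} is equivalent to \eqref{E2} for $m=1$.

\medskip
\textsc{Part II:} $p_a+p_b<1$. Let $k=p_a/(1-p_a)<1$. By Lemma~\ref{LE:pair}, $r(b)\le w(a)\le1+k$. Thus $D_m\le d(b)\le kp_b/(1-p_b)<1$ for all $m$. It follows that $D_m/p_m=r_m-1+D_{m+1}<2$, which gives \eqref{E2}. If $x_1=a$, then $D_1/p_1<1$. If $x_1=b$, then $(1-p_1)D_1/p_1\le r(b)-1<1$. So \eqref{E1} holds as well.

It remains to bound the loss. On $[a,b]$ we have $d(c)\ge d(a)\ge-k$, that is, $1-r(c)\le k(1-p(c))/p(c)$. Multiply by $p'(c)$ and integrate over $[a,b]$ to obtain
\[
 (1+k)(p_b-p_a)-(b-a)\le k\ln(p_b/p_a).
\]
The left-hand side is at least $w(a)(p_b-p_a)-(b-a)=(1-p_b)(w(b)-w(a))$. Let $h=\sqrt{p_ap_b}$. Using \eqref{EQ:gap}, $(1-p_a)(1-p_b)\le(1-h)^2$ and $\ln t\le2\sqrt t/e$, we find
\[
 \Wbar-\W(x)\le\Big(1-\frac{p_ap_b}{(1-p_a)(1-p_b)}\Big)\,p_a\ln\frac{p_b}{p_a}
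 \le\frac2e\cdot\frac{h(1-2h)}{(1-h)^2}\le\frac1{2e}.
\]
The last step is the inequality $(1-3h)^2\ge0$.
\end{proof}

As $\Wbar\ge\Wopt>1$, at most two investment levels always secure more than $81\%$ of optimal welfare. By Proposition~\ref{PR:loss}, equal split has no guarantee that is independent of $\varepsilon$.

\begin{remark}\label{REM:compute}
Let $c^\circ$ be the largest minimizer of $d$. By Lemma~\ref{LE:pair}, $a\ge c^\circ$, so $\Wopt=\Wbar$ whenever $p(c^\circ)+p(c^*)\ge1$. For any success rate and $n\ge2$, replacing the tail $x_{\ge n}$ of an optimal profile by $(c^\circ,c^\circ,\dots)$ preserves support and loses at most $(1-\varepsilon)^n/\varepsilon$. Theorem~\ref{TH:support} thus gives an explicit program in $n$ variables that determines $\Wopt$ to that accuracy. \hfill$\circ$
\end{remark}

\subsection{The shape of optimal profiles}

\begin{theorem}\label{TH:shape}
(i) If the success rate is analytic, every optimal profile takes only finitely many values.

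(ii) For every $N\ge2$ and every sequence $(j_0,j_1,\dots)$ in $\{1,\dots,N\}$, there are an analytic success rate and investments $c_1<\dots<c_N$ such that $(c_{j_0},c_{j_1},\dots)$ is the only optimal profile.

(iii) There is a success rate whose only optimal profile is strictly increasing.
\end{theorem}

For instance, the unique optimum may ask for a high investment from exactly those agents whose index is prime. Parts (ii) and (iii) are proved in the appendix.

\begin{proof}[Proof of (i)]
Let $x$ be optimal, and fix $\bar c$, $m$, $\lambda$ and $\mu$ as in Lemma~\ref{LE:price}. The function $\psi=\mu w-\lambda d$ strictly decreases beyond $c^{FB}$ and exceeds $\psi(0)$ on $(0,c^*)$. So its set $Z$ of maximizers is a compact subset of $(0,c^{FB}]$. As $\psi$ is analytic and not constant, $Z$ is finite. Let $\bar\psi$ be the maximum, and put
\[
 \delta(c)=(1-p(c))(\bar\psi-\psi(c))\ge0,\qquad \Delta_n=\bar\psi-(\mu W_n-\lambda D_n).
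\]
By \eqref{EQ:average} and Proposition~\ref{PR:exist}, the sequence $\Delta_n$ is nonnegative and bounded, and
\begin{equation}\label{EQ:Delta}
 \Delta_n=\delta(x_n)+p(x_n)\Delta_{n+1}.
\end{equation}

We apply Lemma~\ref{LE:price} twice. First, fix $c\in Z$, and let $y^n=(x_{m+1},\dots,x_{n-1},c,c,\dots)$ and $\tau_n=P_n/P_{m+1}$. The difference quotients in the lemma are $(w(c)-W_n,d(c)-D_n)$. They are bounded, and $\mu(w(c)-W_n)-\lambda(d(c)-D_n)=\Delta_n$. Applying the lemma along convergent subsequences shows that $\Delta_n\to0$. Hence $\delta(x_n)\to0$, and the distance from $x_n$ to $Z$ tends to zero.

Second, vary a single investment $x_n$, with $n>m$, in either direction. The lemma shows that the derivative of $\Delta_{m+1}$ in $x_n$ vanishes. By \eqref{EQ:Delta},
\[
 \delta'(x_n)=-p'(x_n)\Delta_{n+1}.
\]
Each $z\in Z$ is a zero of $\delta$ of finite order, so $\delta(c)\le2|c-z|\,|\delta'(c)|$ near $z$. As $p'$ is bounded near $Z$, we get $\delta(x_n)\le(\varepsilon/2)\Delta_{n+1}$ for all large $n$. By \eqref{EQ:Delta}, $\Delta_n\le(1-\varepsilon/2)\Delta_{n+1}$ for all large $n$. A bounded nonnegative sequence with this property is eventually zero. So $x_n\in Z$ for all large $n$.
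\end{proof}

\subsection{Initiator optimal equilibrium}

In Theorem~3 of GHMO, convexity turns out to be needed only to single out one solution.

\begin{proposition}\label{PR:initiator}
For every success rate, the equilibrium profiles that are best for the initiator are exactly those with $r(x_0)=1-\min d$ and $d(x_i)=\min d$ for all $i\ge1$.
\end{proposition}

\begin{proof}
The initiator's equilibrium payoff $1+g(x_0)-x_0$ strictly increases in $x_0$. For $x_0>0$, \eqref{E0} and \eqref{EQ:average} give $r_0\le1-D_1\le1-\min d$. The minimizers of $d$ are positive, so equality holds throughout exactly for the stated profiles. They have $D_m\le0$ for all $m$, so they are equilibrium profiles by Theorem~\ref{TH:support}.
\end{proof}

One of these profiles is $(x_0,c^\circ,c^\circ,\dots)$. As in GHMO, it is supported by paying $r(c^\circ)<1$ to each successful agent $i\geq 1$ and the rest to the initiator.

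\section{Conclusions}\label{SEC:conclusion}

Whether identical treatment is socially optimal depends on the global shape of the incentive cost, through \eqref{EQ:ES}. When it is not, two investment levels recover all or most of the attainable welfare, although the exact optimum can follow an arbitrary pattern. The initiator can always reach her own optimum with a simple rule.

Some questions remain. When $p(a)+p(b)<1$, we have bounds and convergent programs for $\Wopt$ but no closed formula, and we do not claim that $1/(2e)$ is the best constant. The rules from Theorem~\ref{TH:support} may have equilibria besides the intended one. We have also not treated the self-financed variant of the model.

\section{Appendix}

We construct success rates through their inverses $C=p^{-1}$, and throughout the appendix we identify an investment with its success probability $q$. A continuously differentiable function $C$ on $[0,\bar q)$, with $\bar q<1$, is the inverse of a success rate if $C(0)=C'(0)=0$, $C'$ is strictly increasing, and $C\to\infty$ at $\bar q$. The success rate is analytic if $C$ is. In these terms, $w=(1-C)/(1-q)$ and $d=q(C'-1)/(1-q)$.

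For a parameter $s>0$ with $2s^2<1$, let $z=2s^2/3$ and
\[
 L=\frac{1+z}{1-z},\qquad \ell(q)=\frac{2(q-z)}{1-z},\qquad E^s(q)=\frac{2z}{1-z}\Big(1-\frac q{3z}\Big)_+^3 .
\]
We associate $C$ with a function $E$ through $(qC)'=\ell+E$, that is, $C(q)=\int_0^1(\ell+E)(qt)\,dt$. A direct calculation gives
\begin{equation}\label{EQ:E}
 w(q)-d(q)=L-\frac{E(q)}{1-q}.
\end{equation}
For $E=E^s$, we have $C(0)=C'(0)=0$ and $C''(q)=\int_0^1t^2(E^s)''(qt)\,dt>0$ on $[0,1]$. For $q\ge2s^2$, we then have $C'(q)=(1-zs^2/q^2)/(1-z)$, so that $d$ equals
\[
 d^s(q)=\frac{z\,(q^2-s^2)}{(1-z)\,q\,(1-q)}.
\]
This function has the sign of $q-s$ and a positive derivative at $q=s$. Thus $w-d$ is maximal at every $q\ge2s^2$, and small changes in $E$ select among the maximizers.

\begin{lemma}\label{LE:construct}
Let $0<q_1<\dots<q_N<1$, let $S$ be a compact interval of parameters with $2s^2<q_1$, and let $\zeta>0$. There are analytic success rates, one for each $s\in S$, such that $w-d$ is maximized exactly at $q_1,\dots,q_N$, and such that $d_j(s)\equiv d(q_j)$ is continuous in $s$ and within $\zeta$ of $d^s(q_j)$.
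\end{lemma}

\begin{proof}
Fix $\bar q\in(q_N,1)$ and let $\Pi(q)=\prod_j(q-q_j)$. Take $E=E^s+\eta q^2\Pi^2$, with $\eta>0$ independent of $s$. For small $\eta$, we have $C(0)=C'(0)=0$, $C''>0$ on $[0,\bar q]$, and the values $d_j(s)$ are as required. Moreover, $E=E'=0<E''$ at each $q_j$, and $E>0$ elsewhere on $[0,\bar q]$.

Now fix $s$. All these properties, and the values $d_j(s)$, are preserved by any sufficiently small change of $E$ in the norm of $\mathcal C^2[0,\bar q]$ that leaves
\[
 E(0),\quad E'(0),\quad E(q_j),\quad E'(q_j),\quad \int_0^{q_j}E\qquad(j=1,\dots,N)
\]
unchanged. Some such change makes $E$ a polynomial. Indeed, polynomials are dense, and the small errors in these finitely many continuous linear functionals can be corrected with a fixed finite set of polynomials whose images span their joint range.

Finally, add $\eta'H$ to $C$, where $H(q)=q^2\Pi(q)^4/(\bar q-q)$ and $\eta'>0$. This adds $\eta'(qH)'$ to $E$ and leaves the listed functionals unchanged. On some interval $[q',\bar q)$ with $q'>q_N$, the functions $H$, $H'$ and $H''$ are positive, so $E$ and $C''$ stay positive there. On $[0,q']$, the change is as small as we wish. Now $C$ is analytic and tends to infinity at $\bar q$, and \eqref{EQ:E} identifies the maximizers of $w-d$.
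\end{proof}

For these success rates, \eqref{EQ:average} and \eqref{EQ:E} show that every equilibrium profile $y$ satisfies
\begin{equation}\label{EQ:attain}
 \W(y)\le L,\quad\text{with equality if and only if }\D(y)=0\text{ and all }y_i\in\{q_1,\dots,q_N\}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{TH:two}(iii)]
As $q_1<1/2$, Lemma~\ref{LE:construct} applies with $N=2$ and a small interval $S$ around $q_1$. For small $\zeta$, $d_2$ is positive on $S$ and $d_1$ changes sign. Whenever $d_1<0$, the only minimizer of $\Lambda$ is $\lambda=1$, the only tangent pair is $(q_1,q_2)$, and $\Wbar=L$. Over these values of $s$, the number $\theta_0=-d_1/(d_2-d_1)$ takes all sufficiently small positive values.

Let $\Theta$ be the set of probabilities of stopping at $q_2$, over all profiles with values in $\{q_1,q_2\}$. It is compact, and $\Theta=q_1\Theta\cup(1-q_2+q_2\Theta)$. As $q_1+q_2<1$, it has Lebesgue measure zero. Choose $s$ with $d_1<0$ and $\theta_0\notin\Theta$. By \eqref{EQ:attain}, no equilibrium profile attains $\Wbar$. By Proposition~\ref{PR:exist}, $\Wopt<\Wbar$.
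\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH:shape}(ii)]
Let $u=1/(3N)$, $q_j=u+jh$ and $S=[u,u+(N+1)h]$. As $h\to0$, uniformly in $s\in S$, we have $d^s(q_j)\to0$ and $d^s(q_{j+1})-d^s(q_j)=(\beta+o(1))h$ for a constant $\beta>0$. So, for small $h$ and then small $\zeta$, Lemma~\ref{LE:construct} gives success rates with
\[
 d_1<\dots<d_N<q_1,\qquad 2q_N(d_N-d_1)<\min_j\,(d_{j+1}-d_j),
\]
and with all $d_j$ positive at the left end of $S$ and negative at the right end.

Let $x=(q_{j_0},q_{j_1},\dots)$. Its stopping probabilities do not depend on $s$, so by continuity $\D(x)=0$ for some $s$. Fix this $s$. As $D_m\le d_N<p_m$ for all $m$, $x$ is an equilibrium profile. By \eqref{EQ:attain}, it is optimal, and every optimal profile has deficit zero and values in $\{q_1,\dots,q_N\}$. For any profile $y$ with such values and $y_0=q_j$,
\[
 |\D(y)-d_j|=q_j\,|\D(y_{>0})-d_j|\le q_N(d_N-d_1).
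\]
Hence $\D(y)$ determines $y_0$, and then $\D(y_{>0})$. By induction it determines $y$, so $x$ is the only optimal profile.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH:shape}(iii)]
\textsc{Part I:} \textit{Construction.} Let $u=1/10$. Choose a closed interval $J\subset[0.09,0.11]$ centered at $u$ and $\beta\in(0,1/2)$ such that $\beta<(d^s)'<1.1\beta$ on $J$ for all $s\in J$. For small $h>0$ and $n\geq 0$, let
\[
 h_n=h^{n+1},\qquad q_n=u-h_n,\qquad \phi(q)=\inf_{n\ge0}\big(h_n^2+|q-q_n|\big).
\]
The function $\phi$ is $1$-Lipschitz, $\phi(q)\ge q-u$, and $\phi(q_n)=h_n^2$. For $h\le1/8$,
\begin{align}
 &\phi(q)\ge h_n^2+|q-q_n|/2&&\text{if }|q-q_n|\le h_n/2,\label{EQ:near}\\
 &\phi(q)\ge h^n(u-q)/3&&\text{if }u-q>3h_n/2.\label{EQ:far}
\end{align}
For \eqref{EQ:near}, note that $|q-q_j|\ge(1/2-h)h_n$ for $j\ne n$. For \eqref{EQ:far}, either $h_j\le2(u-q)/3$, so that $|q-q_j|\ge(u-q)/3$, or else $j<n$ and $h_j^2\ge2h^n(u-q)/3$.

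Fix a smooth function $\chi$ with values in $[0,1]$ that vanishes near $0$ and equals one from $0.01$ on. On $[0,1/2)$, take $E=E^s+\eta\chi(q)(1-q)\phi(q)$, and then add the increasing convex function $(q-1/4)_+^2/(1/2-q)$ to $C$, which only raises $E$. The term in $\eta$ vanishes near $0$ and has Lipschitz norm $O(\eta)$, so it changes $C'$ by $O(\eta)$ in Lipschitz norm, uniformly in $h$ and $s$. Also, $E^s$ is bounded away from zero on $[0,0.01]$. We can therefore fix $\eta\in(0,1)$, independently of $h$ and $s\in J$, so that:
\begin{itemize}
\item $C$ is the inverse of a success rate, with $\varepsilon=1/2$;
\item $w-d\le L-\eta\phi$ everywhere, with equality on $J$;
\item the difference quotients of $d$ on $J$ lie in $[\beta,1.1\beta]$;
\item on the middle half of $J$, $d>0$ if $s=\min J$ and $d<0$ if $s=\max J$.
\end{itemize}
Let $x=(q_0,q_1,\dots)$. For small $h$, continuity gives $s\in J$ with $\D(x)=0$. Then $d$ vanishes somewhere in $[q_0,u]$. So $D_m\le1.1\beta h<p_m$ for all $m$, and $x$ is an equilibrium profile. Moreover, $d$ increases to the right of $u$. As $d\ge-1$, there is $M$, independent of $h$, with $d(u)-d(q)\le M(u-q)$ for all $q\le u$.

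Let $y$ be an optimal profile. By \eqref{EQ:bound} and Proposition~\ref{PR:exist}, $r\le5$ at each $y_i$, so $|d(y_i)|\le4$. Let $\Phi$ denote the average of $\phi$ along a profile, weighted by its stopping probabilities as in \eqref{EQ:average}, and put
\[
 \Gamma_n=\Phi(y_{\ge n})-\Phi(x_{\ge n})+\tfrac1{40}\big|\D(y_{\ge n})-\D(x_{\ge n})\big|.
\]
As $L-\eta\Phi(x)=\W(x)\le\W(y)\le L-\eta\Phi(y)-|\D(y)|$, we have $\Gamma_0\le0$. We show that, for small $h$ and every $n$,
\begin{equation}\label{EQ:Gamma}
 \Gamma_n\le0\quad\Longrightarrow\quad q_n\Gamma_{n+1}\le\Gamma_n-|y_n-q_n|/40.
\end{equation}
If $y\ne x$, this forces $\Gamma_n\to-\infty$, although $\Gamma_n\ge-\Phi(x_{\ge n})\ge-h_n^2$. So \eqref{EQ:Gamma} implies that $x$ is the only optimal profile.

\medskip
\textsc{Part II:} \textit{If $\Gamma_n\le0$, then $|y_n-q_n|\le h_n/2$.} We have $\Phi(y_{\ge n})\le h_n^2$, and hence $y_n\le u+2h^2\le1/8$. Also,
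\[
 d(u)-\D(y_{\ge n})\ \ge\ d(u)-\D(x_{\ge n})-40h_n^2\ \ge\ (0.9\beta-40h)h_n.
\]
The left-hand side is an average of $d(u)-d(y_i)$ over $i\ge n$. Suppose that $|y_n-q_n|>h_n/2$. By \eqref{EQ:far}, the agents with $u-y_i>3h_n/2$ contribute at most $3Mh^{-n}\Phi(y_{\ge n})\le3Mh\,h_n$ to this average. If agent $n$ is not among them, then $u-y_n<h_n/2$, and she contributes at most $0.55\beta h_n$. The remaining agents have total weight at most $y_n\le1/8$, so they contribute at most $1.65\beta h_n/8$. The total is at most $(0.76\beta+3Mh)h_n$, a contradiction for small $h$.

\medskip
\textsc{Part III:} \textit{Proof of \eqref{EQ:Gamma}.} Let $v=(q_n,y_{>n})$. Then
\[
 \Phi(y_{\ge n})-\Phi(v)=(1-y_n)\big(\phi(y_n)-\phi(q_n)\big)+(y_n-q_n)\big(\Phi(y_{>n})-\phi(q_n)\big).
\]
Here $0\le\Phi(y_{>n})\le h_n^2/y_n\le20h^2$. By Part~II and \eqref{EQ:near}, the difference is at least $|y_n-q_n|/4$ for small $h$. The same identity for $\D$ gives $|\D(y_{\ge n})-\D(v)|\le9|y_n-q_n|$. So replacing $y_{\ge n}$ by $v$ in the definition of $\Gamma_n$ lowers it by at least $(1/4-9/40)|y_n-q_n|$. As $v$ and $x_{\ge n}$ both start with $q_n$, the new value is $q_n\Gamma_{n+1}$. This proves \eqref{EQ:Gamma}.
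\end{proof}

\begin{thebibliography}{99}

\bibitem[Altman(1999)]{altman1999}
Altman, E. (1999): \textit{Constrained Markov Decision Processes}, Chapman \& Hall/CRC.

\bibitem[Fudenberg and Maskin(1991)]{fudenberg1991}
Fudenberg, D. and E. Maskin (1991): ``On the dispensability of public randomization in discounted repeated games,'' \textit{Journal of Economic Theory}, 53, 428--438.

\bibitem[Gudmundsson et~al.(2023)]{ghmo2023}
Gudmundsson, J., J.~L. Hougaard, J.~D. Moreno-Ternero, and L.~P. \O sterdal (2023): ``Successive incentives,'' arXiv:2311.12494.

\bibitem[Gudmundsson et~al.(2025)]{ghmo2025}
Gudmundsson, J., J.~L. Hougaard, J.~D. Moreno-Ternero, and L.~P. \O sterdal (2025): ``Optimizing successive incentives: Rewarding the past or motivating the future?'' \textit{Games and Economic Behavior}, 153, 10--29.

\bibitem[Holmstr\"om(1982)]{holmstrom1982}
Holmstr\"om, B. (1982): ``Moral hazard in teams,'' \textit{Bell Journal of Economics}, 13, 324--340.

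\bibitem[Hougaard et~al.(2017)]{hougaard2017}
Hougaard, J.~L., J.~D. Moreno-Ternero, M. Tvede, and L.~P. \O sterdal (2017): ``Sharing the proceeds from a hierarchical venture,'' \textit{Games and Economic Behavior}, 102, 98--110.

\bibitem[Hougaard et~al.(2022)]{hougaard2022}
Hougaard, J.~L., J.~D. Moreno-Ternero, and L.~P. \O sterdal (2022): ``Optimal management of evolving hierarchies,'' \textit{Management Science}, 68, 6024--6038.

\bibitem[R\'enyi(1957)]{renyi1957}
R\'enyi, A. (1957): ``Representations for real numbers and their ergodic properties,'' \textit{Acta Mathematica Academiae Scientiarum Hungaricae}, 8, 477--493.

\bibitem[Sorin(1986)]{sorin1986}
Sorin, S. (1986): ``On repeated games with complete information,'' \textit{Mathematics of Operations Research}, 11, 147--160.

\bibitem[Winter(2004)]{winter2004}
Winter, E. (2004): ``Incentives and discrimination,'' \textit{American Economic Review}, 94, 764--773.

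\bibitem[Winter(2006)]{winter2006}
Winter, E. (2006): ``Optimal incentives for sequential production processes,'' \textit{RAND Journal of Economics}, 37, 376--390.

\end{thebibliography}

\end{document}
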